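\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
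\DeclareMathOperator{\vol}{vol}
\newcommand{\intr}{\mathfrak i}
\newcommand{\fstr}{f_{\mathrm{str}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Heegner}{\textup{(heegner)}}
\newcommand{\Surj}[1]{\textup{(surjectivity)}$_{#1}$}
\newcommand{\Excl}{\textup{(exclusion)}}

\title{A short proof of Sun's nonvanishing theorem\\ for $2$-primary Kolyvagin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $K$ a Heegner field. Under two hypotheses on the
$2$-power torsion of $E$, Sun found conductors $n$ at which Kolyvagin's class modulo $2$,
for a $2$-indivisible parametrization, is nonzero exactly when a local invariant
$\intr(E,K)$ vanishes. We give a shorter proof of this theorem, including the support bounds,
the exact index formula and strong nonvanishing. The global inputs are the ones Sun uses.
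One Haar measure identity, valid at every place, replaces the computations of periods and of
Tamagawa numbers at $2$. The Selmer descent becomes the recursion $e\mapsto|e-1|$, and the
genus point is obtained by expanding one product in a group ring.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Kolyvagin classes and notation}
Kolyvagin conjectured that the cohomology classes derived from Heegner points do not all
vanish \cite{Kol}. Sun \cite{Sun} recently proved cases of this at the prime $2$, by comparing
the classes with Heegner points on quadratic twists. We reprove Sun's main results with the same
hypotheses and conclusions, and we keep the terminology of that paper.

Let $E/\Q$ have conductor $N$, minimal discriminant $\Delta_E$ and newform $f_E$. Throughout,
$G_\Q$ acts on $V=E[2]$ through all of $\GL_2(\F_2)\simeq S_3$, and $K=\Q(\sqrt D)$
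satisfies \Heegner: $D<-4$ is a fundamental discriminant and all primes dividing $N$ split in $K$.

For an elliptic curve $C/\Q$ we write $\omega_C$ for a minimal differential, $c_p(C)$ for the
Tamagawa numbers, $C^u$ for the twist by $u$, and $d_2(C)=\dim\Sel_2(C/\Q)$. Dimensions are
over $\F_2$. A \emph{parametrization} is a nonconstant $\Q$-morphism $\varphi:X_0(N)\to E$ with
$\varphi(\infty)=O$. Its Manin factor is given by $\varphi^*\omega_E=2\pi i\,c_\varphi f_E(z)\,dz$.
Let $b_\varphi$ be the largest $b$ such that $\varphi=2^b\varphi_0$ for a parametrization
$\varphi_0$. If $b_\varphi=0$, then $\varphi$ is called \emph{$2$-indivisible}.

For $M\ge1$, let $\mathcal N_M$ be the set of squarefree products of primes $q\nmid2ND$ that are
inert in $K$ and satisfy $q+1\equiv a_q(E)\equiv0\pmod{2^M}$. For $n\in\mathcal N_M$, let $H_n$
be the ring class field and $y_n\in E(H_n)$ the Heegner point of conductor $n$. The group
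$\Gal(H_n/H_1)$ is the product over $q\mid n$ of the cyclic groups
$\Gal(H_n/H_{n/q})=\langle\sigma_q\rangle$ of order $q+1$, and
\begin{equation}\label{eq:norm}
\mathrm N_q\,y_n=a_q(E)\,y_{n/q},\qquad \mathrm N_q=\sum_{j=0}^q\sigma_q^j.
\end{equation}
Choose representatives $\mathcal C$ for $\Gal(H_n/K)/\Gal(H_n/H_1)$ and put
\[
W_n=\sum_{\gamma\in\mathcal C}\gamma\prod_{q\mid n}\mathrm D_q\,y_n,
\qquad \mathrm D_q=\sum_{j=0}^q j\sigma_q^j.
\]
The Kummer class of $W_n$ in $H^1(H_n,E[2^M])$ is Galois invariant; see \cite[\S\S3--4]{Gross}
for these facts. By Lemma~\ref{lem:torsion} it descends uniquely to the standard Kolyvagin
class $\kappa_{n,M}(\varphi)\in H^1(K,E[2^M])$.

\subsection{The intrinsic index and three global results}
For a place $v$ of $\Q$, let $2^{h_v(C,u)}$ be the index in $C(\Q_v)$ of the norms from
$C(\Q(\sqrt u)\otimes\Q_v)$. Put $t_p=\dim V^{\Frob_p}$ for $p\nmid2N$. Let $\epsilon_\infty$
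be $1$ if $\Delta_E>0$ and $0$ otherwise. Sun's \emph{intrinsic index} is
$\intr(E,K)=T_E+\delta_K$, where
\[
T_E=\sum_{\ell\mid N}v_2(c_\ell(E)),\qquad
1+2\delta_K=\epsilon_\infty+h_2(E,D)+\sum_{r\mid D,\ r\text{ odd}}t_r.
\]
Lemma~\ref{lem:total} shows that $\delta_K$ is a nonnegative integer.

Let $\widehat h(P)=\lim4^{-j}h(x(2^jP))$, with $h$ the absolute logarithmic height, and let
$\Reg_C$ be the regulator of $C(\Q)$ for this quadratic form. Put
$\Omega_C=\int_{C(\R)}|\omega_C|$ and
$\mathcal A_C=\int_{C(\C)}|\omega_C\wedge\overline{\omega_C}|$. Like Sun, we quote the following
three theorems.

\begin{description}
\item[(BSD2)] \cite[Theorem 1.1]{OAIbsd}, which includes the $2$-converse of \cite{OAIconv}.
If $\Sel_{2^\infty}(C/\Q)$ has corank $s\le1$, then $C$ has analytic and algebraic rank $s$, the
group $\Sha(C/\Q)$ is finite, and
\[
L^{(s)}(C,1)\sim
\Omega_C\Reg_C\,\frac{\#\Sha(C/\Q)\prod_pc_p(C)}{(\#C(\Q)_{\mathrm{tors}})^2}.
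\]
Here and below, $x\sim y$ means that $x/y$ is a rational number of $2$-adic valuation zero.

\item[(GZ)] \cite{GZ}, \cite[Theorem 1.1]{CST}.
Let $\chi:\Gal(H_n/K)\to\{\pm1\}$ have conductor $n$ prime to $N$, and put
$P_\chi=\sum_\gamma\chi(\gamma)\gamma y_n$. Then $L(E/K,\chi,1)=0$ and
\[
L'(E/K,\chi,1)=\frac{2\mathcal A_E}{c_\varphi^2\,n\sqrt{|D|}}\,\widehat h(P_\chi).
\]
To pass from the form in \cite{CST} to this one, use
$\mathcal A_E\deg\varphi=8\pi^2c_\varphi^2(f_E,f_E)$ and $\widehat h_K=2\widehat h$.

\item[(Manin)] \cite[Theorem 1.1]{CLN}.
The optimal parametrization $X_0(N)\to E_{\mathrm{opt}}$ has Manin factor $\pm1$.
\end{description}

The first and third are 2026 preprints. Some input of this depth is unavoidable: for
$T=\varnothing$, Theorem~\ref{thm:main} already contains cases of the $2$-converse.

\subsection{Terminal twists and the nonvanishing criterion}
Fix $L\ge2$. The hypothesis \Surj{L} says that $G_\Q$ acts on $E[2^L]$ through all of
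$\Gamma_L=\GL_2(\Z/2^L\Z)$. Under it, exactly one nonzero class $\xi_E\in H^1(\Q,V)$ becomes
trivial over $\Q(E[4])$ (Lemma~\ref{lem:xi}). The hypothesis \Excl\ says that
\[
\xi_E\notin\Sel_2(E/\Q)\cap\Sel_2(E^D/\Q).
\]

\begin{definition*}
Let $F_L=\Q(E[2^L],\sqrt\ell:\ell\mid2ND\text{ prime})$ and fix $g\in\Gal(F_L/\Q)$ as follows.
If $\Delta_E<0$, take complex conjugation. If $\Delta_E>0$, take any element that acts on
$E[2^L]$ by $\sm{1}{1}{0}{-1}$ and fixes $\sqrt r$ for all primes $r\mid D$. Let $\mathcal P_L$
be the set of primes $q\nmid6ND$ whose Frobenius is conjugate to $g$. For a finite set
$T\subset\mathcal P_L$, called a \emph{support}, put
\[
n_T=\prod_{q\in T}q,\qquad d_T=\prod_{q\in T}(-q).
\]
If $\Delta_E>0$ and $\intr(E,K)>0$, let $\mathscr A_L$ be the set of supports of even size;
otherwise let it be the set of all supports. A support $T\in\mathscr A_L$ is \emph{terminal} if
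$\{d_2(E^{d_T}),d_2(E^{d_TD})\}=\{0,1\}$.
\end{definition*}

Put $a_0=d_2(E)$, $a_1=d_2(E^D)$ and $R=\min(a_0,a_1)$.

\begin{theorem}[{\cite[Theorem 1.1]{Sun}}]\label{thm:descent}
Assume \Heegner, \Surj{L} and \Excl. Every support has $n_T\in\mathcal N_L$. For some
$k_0\le\max(a_0,a_1)$, there are terminal supports of size $k_0$ and of size $k_0+2$ disjoint
from any given finite set. In particular, infinitely many terminal supports share a positive
size at most $\max(a_0,a_1,2)$.

If $\intr(E,K)=0$, then $R=\max(a_0,a_1)-1$, one can take $k_0=R$, and no terminal support has
fewer than $R$ elements.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 5.4, Corollary 1.3]{Sun}}]\label{thm:main}
Assume \Heegner, \Surj{L} and \Excl. Let $T$ be terminal and let $\varphi$ be any
parametrization. Then $\kappa_{n_T,1}(\varphi)$ is the Kummer class of a point
$Q_T\in E^{d_T}(K)$. Modulo torsion, $Q_T$ generates a subgroup of finite index $m_T$, and
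\begin{equation}\label{eq:index}
v_2(m_T)=v_2(c_\varphi)+\intr(E,K),\qquad v_2(c_\varphi)=b_\varphi.
\end{equation}
One has
\begin{equation}\label{eq:criterion}
\kappa_{n_T,1}(\varphi)\ne0\quad\Longleftrightarrow\quad
b_\varphi=0\ \text{ and }\ \intr(E,K)=0.
\end{equation}
If $\intr(E,K)=0$, then $\kappa_{n_T,M}(\varphi)$ has order $2^{\max(M-b_\varphi,0)}$ for
$1\le M\le L$.
\end{theorem}

\subsection{Strong nonvanishing}
The classes satisfy \emph{strong nonvanishing at size $r$} if, for every $k\ge0$, some
$\kappa_{n,M}(\varphi)$ is nonzero with $n\in\mathcal N_{M+k}$ a product of $r$ primes. Write
$\fstr(\varphi)$ for the least such $r$.

\begin{theorem}[{\cite[Theorem 1.4]{Sun}}]\label{thm:strong}
Assume \Heegner, \Surj{3}, \Excl\ and $\intr(E,K)=0$. Strong nonvanishing holds at size $R$,
with $M=b_\varphi+1$ for every $k$. If $\varphi=2^{b_\varphi}\varphi_0$, then
$\fstr(\varphi)=\fstr(\varphi_0)\le R$.
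\end{theorem}

We do not treat Sun's separate results on the structure of Selmer groups \cite[\S7]{Sun}.

\subsection{Relation to previous work}
At odd primes, Kolyvagin's conjecture has been proved under various hypotheses by W.~Zhang
\cite{Zhang}, Sweeting \cite{Sweeting}, and Burungale--Castella--Grossi--Skinner \cite{BCGS}.
At $2$, the theorems above and the plan of their proof are Sun's. The plan is to twist until the
Selmer dimensions are $0$ and $1$, to identify the class with a genus point, and to find the index
of that point from (GZ) and (BSD2). It draws on the twisting method of Mazur--Rubin \cite{MR} and
Klagsbrun--Mazur--Rubin \cite{KMR}, and on the genus points of Tian \cite{Tian} and
Tian--Yuan--Zhang \cite{TYZ}. We assume no result of \cite{Sun}, and we carry out each of the
three steps differently.

For the index, Sun evaluates the periods, differentials and Tamagawa numbers of both twists. At
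the prime $2$ this needs the tables of \cite{BRS} and a case analysis of Weierstrass coefficients
modulo $32$ \cite[Appendix B]{Sun}. We evaluate none of these dyadic quantities. Fubini's theorem
for the norm map gives the combination that occurs, at all places at once
(Lemma~\ref{lem:volume}). It also gives the local facts that the descent needs. This identity is
due to Kramer and Tunnell \cite[\S7]{KT}, and we include a proof. Its product over all places is
close to the comparison of Birch--Swinnerton-Dyer quotients under restriction of scalars
\cite{Milne}; see \cite{KL} and \cite[\S2]{OAIbsd} for uses of that comparison at $2$.

For the descent, Sun combines one-prime and two-prime moves in several cases, and argues separately
when $\intr(E,K)=0$. We use a single rule, under which the two dimensions evolve independently.
The explicit cohomology calculation for $\Gamma_2$ and the induction on the level are replaced by
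one argument valid for every $L$.

For the genus point, Sun forms an alternating sum of traces to multiquadratic fields. We divide
the character sum by $2^{|T|}$ directly. That Kolyvagin derivatives are the leading coefficients
of character sums is a familiar idea; see Darmon \cite{Darmon}. The short arguments of
Lemma~\ref{lem:manin} and Section~\ref{sec:strong} are essentially Sun's.

\paragraph{Outline of the proof.}
Section~\ref{sec:local} proves the volume identity. In Section~\ref{sec:descent} we keep adding a
prime that detects each Selmer group not contained in $\F_2\xi_E$. The dimension $e$ of either
group modulo $\xi_E$ then becomes $|e-1|$, which gives Theorem~\ref{thm:descent}.
Section~\ref{sec:cm} shows that $P_\chi\equiv2^{|T|}W_{n_T}$ modulo $2^{|T|+1}$.
In Section~\ref{sec:index} the volume identity, multiplied over all places, turns the quotient of
(GZ) and (BSD2) into \eqref{eq:index}.

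\section{Quadratic twists and local volumes}\label{sec:local}

\subsection{Kummer conditions and parity}
Every quadratic twist $C$ of $E$ has $C[2]=V$. Let $\alpha_v(C)\subset H^1(\Q_v,V)$ be its Kummer
image, a subspace of half the total dimension. By a \emph{structure} we mean a family
$\cF=(\cF_v)$ in which each $\cF_v$ is the Kummer image of some twist, and $\cF_v=\alpha_v(E)$
for almost all $v$. Let $\Sel(\cF)\subset H^1(\Q,V)$ be the group cut out by these conditions,
and put
\[
h(\cF,\cG)=\sum_v\dim\cF_v/(\cF_v\cap\cG_v)=h(\cG,\cF).
\]
We use four published facts, all of which are also used in \cite{Sun}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:ur} For $p\nmid2N$, the image $\alpha_p(E)$ is the unramified subgroup. Evaluation
at Frobenius identifies it with $V/(\Frob_p-1)V$, of dimension $t_p$ \cite[Lemma 2.2]{MR}.
\item\label{F:norm} The codimension of $\alpha_v(C)\cap\alpha_v(C^u)$ in $\alpha_v(C)$ is
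$h_v(C,u)$ \cite[Proposition 7]{Kramer}, \cite[Lemma 2.9]{MR}.
\item\label{F:parity} $\dim\Sel(\cF)-\dim\Sel(\cG)\equiv h(\cF,\cG)\pmod2$
\cite[Theorem 3.9 and \S5]{KMR}.
\item\label{F:hilbert} At a prime $p$ of good reduction ramified in $K$, the sign
$(-1)^{h_p(E,D)}$ is the Hilbert symbol $(D,\Delta_E)_p$ \cite[Propositions 3--5]{Kramer}.
\end{enumerate}

\begin{lemma}\label{lem:nested}
If $h(\cF,\cG)=1$, then one of $\Sel(\cF)$ and $\Sel(\cG)$ is a hyperplane in the other.
\end{lemma}
\begin{proof}
Their intersection has codimension at most one in each. By \ref{F:parity} the two codimensions
differ.
\end{proof}

\subsection{The volume identity}
\begin{lemma}\label{lem:volume}
Let $u\ne1$ be a fundamental discriminant prime to the conductor of $C$, and put
$K'=\Q(\sqrt u)$. Let $\iota:C^u\to C$ be the twisting isomorphism, and define $\eta\in\Q^\times$
by $\iota^*\omega_C=\eta\sqrt u\,\omega_{C^u}$. Then $|\eta|_p=1$ for $p\nmid u$, and
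\begin{align}
|\eta|_p\,c_p(C)\,c_p(C^u)&=2^{h_p(C,u)}\prod_{w\mid p}c_w(C/K')
&&\text{for every prime }p,\label{eq:vol-p}\\
|\eta|_\infty\,\Omega_C\,\Omega_{C^u}&=2^{h_\infty(C,u)}\,\mathcal A_C/\sqrt{|u|}
&&\text{if }u<0.\label{eq:vol-inf}
\end{align}
\end{lemma}
\begin{proof}
A minimal differential stays minimal in an unramified extension, and in every extension if the
reduction is good. This gives the first claim. It also shows that $\omega_C$ is minimal at every
finite place of $K'$.

Let $v$ be any place. Write elements of $K'_v=K'\otimes\Q_v$ as $z=x/2+y\sqrt u$, so that $x$ is
the trace of $z$. The differential $\omega_C$ identifies $K'_v$ with the Lie algebra of the
compact $\Q_v$-analytic group $C(K'_v)$. Give this group the Haar measure induced by $dx\,dy$,
and give $C(\Q_v)$ and $C^u(\Q_v)$ the measures $|\omega_C|_v$ and $|\omega_{C^u}|_v$. Consider
the exact sequence
\[
0\longrightarrow C^u(\Q_v)\xrightarrow{\ \iota\ }C(K'_v)\xrightarrow{\ \mathrm{norm}\ }C(\Q_v).
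\]
On Lie algebras the two maps are $t\mapsto(x,y)=(0,\eta t)$ and $(x,y)\mapsto x$. The image of
the norm has index $2^{h_v(C,u)}$, so Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\vol C(K'_v)=|\eta|_v\vol C^u(\Q_v)\cdot2^{-h_v(C,u)}\vol C(\Q_v).
\end{equation}

For $v=\infty$ and $u<0$ we have $dx\,dy=|dz\wedge d\bar z|/\sqrt{|u|}$, and \eqref{eq:fubini}
is \eqref{eq:vol-inf}.

Now let $v=p$. The basis $1,(u+\sqrt u)/2$ of $\mathcal O_{K'}$ has coordinates $(2,0)$ and
$(u,\frac12)$, with determinant $1$. Hence $dx\,dy$ gives $\mathcal O_{K'}\otimes\Z_p$ volume
one. Over a $p$-adic field with this normalization, the volume of an elliptic curve for a minimal
differential is its Tamagawa number divided by its local $L$-factor at $s=1$ \cite[\S5]{Tate}.
Since $\prod_{w\mid p}L_w(C/K',s)=L_p(C,s)L_p(C^u,s)$, the $L$-factors cancel in
\eqref{eq:fubini}, leaving \eqref{eq:vol-p}.
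\end{proof}

\begin{lemma}\label{lem:local}
Let $C$ be a twist of $E$, and let $u\ne1$ be a fundamental discriminant.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $u$ is prime to $p$ and to the conductor of $C$. If $c_p(C)$ is odd, then
$c_p(C^u)$ is odd and $\alpha_p(C^u)=\alpha_p(C)$.
\item Suppose $p\nmid2N$ and the twist $C$ is ramified at $p$. Over a finite unramified extension
$F/\Q_p$, the Tamagawa number of $C$ has $2$-adic valuation $\dim V^{G_F}$.
\item Suppose $(u,N)=1$ and $p\mid u$ is odd. Then $h_p(E,u)=t_p$ and
$\alpha_p(E)\cap\alpha_p(E^u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The split case is trivial, so let $p$ be inert in $K'$. Let $\Phi$ be the group of rational
components of $C$ over $K'_p$. The corresponding groups for $C$ and $C^u$ over $\Q_p$ are
subgroups of $\Phi$, and the first is the fixed group of the Frobenius involution. If $\#\Phi$
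were even, this involution would fix one of the elements of order two, since their number is odd.
So $\#\Phi$ and $c_p(C^u)$ are odd. Now \eqref{eq:vol-p} gives $h_p(C,u)=0$, and \ref{F:norm}
applies.

(b) The reduction is additive, so the points of nonsingular reduction form a pro-$p$ group. The
$2$-part of the Tamagawa number is therefore $\#C(F)[2^\infty]$. Some inertia element acts on
$C[2^\infty]$ as $-1$, so $C(F)[2^\infty]=V^{G_F}$.

(c) Take $2$-adic valuations in \eqref{eq:vol-p} for the curve $E$, and use (b). This gives
$h_p(E,u)=t_p$. The rest follows from \ref{F:ur} and \ref{F:norm}.
\end{proof}

Let $\cF_0=(\alpha_v(E))_v$ and $\cF_1=(\alpha_v(E^D))_v$.

\begin{lemma}\label{lem:total}
We have $h(\cF_0,\cF_1)=1+2\delta_K$, and this number is odd. Hence $\delta_K\in\Z_{\ge0}$ and
$a_0+a_1$ is odd.
\end{lemma}
\begin{proof}
Write $h_v=h_v(E,D)$. If $p\nmid D$, then $h_p=0$, because either $p$ splits or
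Lemma~\ref{lem:local}(a) applies. For odd $r\mid D$ we have $h_r=t_r$. The norms from $E(\C)$ form
the identity component of $E(\R)$, so $h_\infty=\epsilon_\infty$. With \ref{F:norm} this proves
the equality.

For every prime $p$ we have $(-1)^{h_p}=(D,\Delta_E)_p$. Indeed, both sides are $1$ if
$p\nmid D$, and otherwise this is \ref{F:hilbert}. At infinity,
$(-1)^{h_\infty}=-(D,\Delta_E)_\infty$. So $\sum_vh_v$ is odd by Hilbert reciprocity, and
$a_0+a_1$ is odd by \ref{F:parity}.
\end{proof}

\section{The exceptional class and simultaneous descent}\label{sec:descent}
In this section and the next two we assume \Surj{L}.

\subsection{The exceptional class}
\begin{lemma}\label{lem:xi}
The kernel of $H^1(\Q,V)\to H^1(F_L,V)$ has order two. Its generator $\xi_E$ is inflated from
$\Gamma_2$. If $\Delta_E>0$, then $\xi_E$ lies in neither $\Sel_2(E/\Q)$ nor $\Sel_2(E^D/\Q)$.
\end{lemma}
\begin{proof}
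\emph{Uniqueness.} Let $x$ be a cocycle of $\Gal(F_L/\Q)$. On the elements acting trivially on
$V$, it is a homomorphism satisfying $x(\gamma z\gamma^{-1})=\gamma x(z)$. Since $V^{S_3}=0$, it
vanishes on those that are central. The kernel of $\Gal(F_L/\Q)\to\Gamma_L$ is central, as $F_L$
is the compositum of $\Q(E[2^L])$ and an abelian field. So $x$ is a cocycle of $\Gamma_L$, and
likewise $x(-1)=0$. Because $H^1(S_3,V)=0$, the class of $x$ is determined by its restriction to
$U=\ker(\Gamma_L\to S_3)$.

The matrix $z_0=\sm1201$ commutes with $\sm1101$, so $x(z_0)$ lies in the line of $V$ fixed by
the latter. It suffices to show that $x(z_0)=0$ forces $x|_U=0$. The matrices $-1$, $z_0$ and the
conjugate $\sm1021$ of $z_0$ generate the principal congruence subgroup of level $2$ in
$\SL_2(\Z)$. Thus $x(z_0)=0$ implies that $x$ kills $U\cap\SL_2(\Z/2^L\Z)$. For $z\in U$ and all
$\gamma\in\Gamma_L$ we get $(\gamma-1)x(z)=x(\gamma z\gamma^{-1}z^{-1})=0$, so $x(z)=0$.

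\emph{Existence.} The reduction map $\mathbf P^1(\Z/4\Z)\to\mathbf P^1(\F_2)=V\setminus\{0\}$ is
two-to-one, and $\Gamma_2$ acts on its sections. For sections $s,s'$, let $[s,s']\in V$ be the sum
of the points at which they differ. Then $[s,s'']=[s,s']+[s',s'']$ and
$[\gamma s,\gamma s']=\gamma[s,s']$, so $\xi_E(\gamma)=[\gamma s,s]$ is a cocycle. The matrix
$\diag(1,-1)$ exchanges $(1:1)$ with $(1:-1)$ and fixes the other four points. Therefore
\begin{equation}\label{eq:xi-value}
\xi_E(\diag(1,-1))=(1,1).
\end{equation}
This matrix acts trivially on $V$, so $\xi_E$ is not a coboundary.

\emph{The real place.} If $\Delta_E>0$, the period lattice has a basis consisting of a real and a
purely imaginary period. In this basis complex conjugation is $\diag(1,-1)$. A Kummer cocycle of
$E$ takes on it a value $\overline P-P$, which is purely imaginary and so lies in $\F_2(1,0)^\perp=\F_2(0,1)$.
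A Kummer cocycle of $E^D$ takes a value $-\overline P-P$, which is real and so lies in
$\F_2(1,0)$. By \eqref{eq:xi-value}, $\xi_E$ satisfies neither real condition.
\end{proof}

\subsection{Auxiliary primes and detection}
We first check that $g$ exists when $\Delta_E>0$. By surjectivity, some $\gamma\in G_\Q$ acts by
the required matrix. Suppose that $D$ is even. If $L\ge3$, then $\gamma$ inverts $\zeta_8$ and so
fixes $\sqrt2$. If $L=2$, note that $\Gamma_2$ is generated by $\diag(1,-1)$ and the conjugates of
$\sm1101$. Hence the only quadratic subfields of $\Q(E[4])$ are $\Q(i)$ and
$\Q(\sqrt{\pm\Delta_E})$. As $\Delta_E$ is odd, we can again take $\gamma$ to fix $\sqrt2$.
Finally, for any odd $r\mid D$, inertia at $r$ changes the sign of $\sqrt r$ and fixes the other
generators of $F_L$. We use it to correct the action on $\sqrt r$.

For either sign of $\Delta_E$, the element $g$ acts on $E[2^L]$ as an involution of trace $0$ and
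determinant $-1$, and on $V$ as a transposition. It negates $i$ and fixes $\sqrt{|D|}$. Thus every
$q\in\mathcal P_L$ lies in $\mathcal N_L$ and has $t_q=1$. Since $q\equiv3\pmod4$, each prime
$\ell\mid2ND$ is unramified in $\Q(\sqrt{-q})$. By quadratic reciprocity, it splits there exactly
when $g$ fixes $\sqrt\ell$. Consequently
\begin{equation}\label{eq:squares}
d_T\in\Q_\ell^{\times2}\quad
\begin{cases}
\text{for all }\ell\mid D,\\
\text{for all }\ell\mid N,\text{ provided that $\Delta_E<0$ or $|T|$ is even.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:detect}
We have $\loc_q\xi_E=0$ for all $q\in\mathcal P_L$. If $x_0,x_1\in H^1(\Q,V)$ lie outside
$\F_2\xi_E$, then $\loc_qx_0\ne0$ and $\loc_qx_1\ne0$ for infinitely many $q\in\mathcal P_L$.
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 3.5]{MR}. Lift $g$ to $G_\Q$, and let $\pi:V\to V/(g-1)V=\F_2$ be the
projection. Since $g^2$ is trivial on $E[4]$, we have $(1+g)\xi_E(g)=0$. The kernel of $1+g$ is
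$(g-1)V$, so $\pi(\xi_E(g))=0$. The first claim follows from \ref{F:ur}.

Let $S$ be the span of $x_0,x_1,\xi_E$ modulo $\xi_E$. Consider the homomorphism
\[
G_{F_L}\longrightarrow\Hom(S,\F_2),\qquad z\longmapsto\bigl(x\mapsto\pi(x(z))\bigr).
\]
For $0\ne x\in S$, Lemma~\ref{lem:xi} shows that $x(G_{F_L})$ is a nonzero $G_\Q$-submodule of
$V$, hence all of $V$. So no nonzero $x$ is killed by the whole image, and the homomorphism is
onto. Since $x(zg)=x(z)+x(g)$, every linear form on $S$ is $x\mapsto\pi(x(zg))$ for some
$z\in G_{F_L}$. Choose a form equal to $1$ on $x_0$ and $x_1$. Apply Chebotarev's theorem to $zg$,
in a finite Galois extension containing $F_L$ through which the cocycles factor, and use
\ref{F:ur}.
\end{proof}

\subsection{Mixed structures and actual twists}
Let $q\in\mathcal P_L$. As $q$ is inert in $K$, the two ramified twists of $E$ over $\Q_q$ are
$E^{-q}$ and $E^{-qD}$. Take valuations in \eqref{eq:vol-p} with $(C,u)=(E^{-q},D)$. By
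Lemma~\ref{lem:local}(b) the result reads $1+1=h_q(E^{-q},D)+2$. Hence the two twists have the same
Kummer line $\beta_q$. By Lemma~\ref{lem:local}(a) and (c), it differs from the line
$\alpha_q(E)=\alpha_q(E^D)$.

For a support $T$, let $\cF_i(T)$ be obtained from $\cF_i$ by imposing $\beta_q$ at each $q\in T$.

\begin{proposition}\label{prop:actual}
Let $T\in\mathscr A_L$ and $d=d_T$. The Kummer structures of $E^d$ and $E^{dD}$ are $\cF_0(T)$ and
$\cF_1(T)$ in some order. Moreover,
\begin{equation}\label{eq:invariants}
\sum_vh_v(E^d,D)=1+2\delta_K,\qquad\sum_{\ell\mid N}v_2(c_\ell(E^d))=T_E.
\end{equation}
\end{proposition}
\begin{proof}
Let $p\notin T$ be a prime at which $d$ is not a square. We claim that $c_p(E)$ and $c_p(E^D)$ are
odd. By \eqref{eq:squares}, $p\nmid D$. If $p\nmid N$, both curves have good reduction. If
$p\mid N$, then \eqref{eq:squares} forces $\Delta_E>0$ and $|T|$ odd. In that case $\intr(E,K)=0$,
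so $c_p(E^D)=c_p(E)$ is odd.

By Lemma~\ref{lem:local}(a), twisting by $d$ therefore changes neither the Kummer images nor the
valuations of the Tamagawa numbers at primes outside $T$. At $q\in T$ both Kummer images become
$\beta_q$. At infinity nothing changes if $d>0$, or if $\Delta_E<0$, when $H^1(\R,V)=0$. In the
remaining case $\delta_K=0$ and $\epsilon_\infty=1$, so $\cF_0(T)$ and $\cF_1(T)$ differ only at
infinity. Twisting by $d<0$ swaps the two real conditions, and hence swaps the two structures.

At each $q\in T$ the two structures agree both before and after the change. So
$h(\cF_0(T),\cF_1(T))=h(\cF_0,\cF_1)$, and Lemma~\ref{lem:total} completes the proof of
\eqref{eq:invariants}.
\end{proof}

\subsection{Terminal supports}
\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Put $S_i(T)=\Sel(\cF_i(T))$. For $q\in\mathcal P_L\setminus T$, the groups $S_i(T)$ and
$S_i(T\cup\{q\})$ intersect in the kernel of $\loc_q$ on $S_i(T)$. Lemma~\ref{lem:nested} gives
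\begin{equation}\label{eq:step}
\dim S_i(T\cup\{q\})=\dim S_i(T)+
\begin{cases}-1,&\loc_qS_i(T)\ne0,\\+1,&\loc_qS_i(T)=0.\end{cases}
\end{equation}
Since $\loc_q\xi_E=0$, the number $\varepsilon_i=\dim(S_i(T)\cap\F_2\xi_E)$ does not depend on
$T$. By \Excl, at most one $\varepsilon_i$ is nonzero. By Lemma~\ref{lem:xi}, both vanish if
$\Delta_E>0$.

Start from $T_0=\varnothing$. Form $T_{k+1}$ from $T_k$ by adding a prime at which each $S_i(T_k)$
not contained in $\F_2\xi_E$ has nonzero localization. Lemma~\ref{lem:detect} provides such a prime
outside any finite set. By \eqref{eq:step}, the numbers $e_i(k)=\dim S_i(T_k)-\varepsilon_i$ satisfy
\[
e_i(k+1)=|e_i(k)-1|.
\]
Let $a=\max(a_0,a_1)\ge1$ and $k\ge a-1$. Then both $e_i(k)$ are $0$ or $1$. Also
$\dim S_i(T_k)\equiv a_i+k\pmod2$, so the two dimensions have opposite parity. They are therefore
$0$ and $1$ if $\varepsilon_0=\varepsilon_1=0$. If $\varepsilon_j=1$, they are $0$ and $1$ whenever
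$k\equiv a_j-1\pmod2$.

This congruence arises only for $\Delta_E<0$, while membership in $\mathscr A_L$ restricts the
parity of $k$ only for $\Delta_E>0$. By Proposition~\ref{prop:actual}, $T_k$ is thus terminal for
all $k\ge a-1$ in at least one class modulo $2$. Take $k_0\in\{a-1,a\}$ in that class.

Suppose that $\intr(E,K)=0$. Then $\mathscr A_L$ contains all supports. By Lemmas~\ref{lem:total}
and \ref{lem:nested}, one initial Selmer group is a hyperplane in the other, so $R=a-1$. By \Excl,
only the larger group can contain $\xi_E$. Hence $\varepsilon_j=1$ implies $a_j=a$, and we may take
$k_0=a-1=R$. Conversely, if $T$ is terminal then some $S_i(T)$ is zero, and \eqref{eq:step} gives
$|T|\ge a_i\ge R$.
\end{proof}

\section{Heegner derivatives and genus points}\label{sec:cm}

\begin{lemma}\label{lem:torsion}
For $n\in\mathcal N_M$ we have $E(H_n)[2]=0$. The class $\kappa_{n,M}(\varphi)$ is well defined, and
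its order is the order of $W_n$ in $E(H_n)/2^ME(H_n)$.
\end{lemma}
\begin{proof}
The field $H_n$ is Galois over $\Q$ and $V$ is irreducible. So if $E(H_n)[2]\ne0$, then
$V\subset E(H_n)$ and $G_K$ acts on $V$ through an abelian group. This forces
$K=\Q(\sqrt{\Delta_E})$. As $D$ is prime to $\Delta_E$, the integer $|D|$ is then a square, which
contradicts $D<-4$. By inflation--restriction, $H^1(K,E[2^M])$ maps isomorphically onto the
invariants of $H^1(H_n,E[2^M])$. The Kummer map is injective, which gives the last claim.
\end{proof}

Let $T$ be a support, and write $n=n_T$, $d=d_T$ and $\nu=|T|$. For $q\in T$, the Artin symbol of
$K(\sqrt{-q})/K$ sends an ideal to the Legendre symbol of its norm modulo $q$. It is trivial on
principal ideals prime to $q$ with a generator in $\Z+q\mathcal O_K$, so $\sqrt{-q}\in H_q$. On the
other hand $\sqrt{-q}\notin H_{n/q}$, since $q$ is unramified in that field. Therefore the character
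$\chi$ of $K(\sqrt d)/K$ factors through $\Gal(H_n/K)$ and satisfies $\chi(\sigma_q)=-1$ for all
$q\in T$. In particular it has conductor $n$. We identify $E^d(K)$ with the $\chi$-eigenspace of
$E(H_n)$.

\begin{proposition}\label{prop:genus}
There is a point $Q_T\in E^d(K)$ with
\[
P_\chi=2^\nu Q_T,\qquad Q_T\equiv W_n\pmod{2E(H_n)}.
\]
Its Kummer class in $H^1(K,V)$ is $\kappa_{n,1}(\varphi)$.
\end{proposition}
\begin{proof}
Let $\mathrm O_q=\sigma_q+\sigma_q^3+\dots+\sigma_q^q$. Then $\mathrm O_q\equiv\mathrm D_q\pmod2$ and
$\sum_{j=0}^q(-1)^j\sigma_q^j=\mathrm N_q-2\mathrm O_q$, so
\[
P_\chi=\sum_{\gamma\in\mathcal C}\chi(\gamma)\gamma\prod_{q\in T}(\mathrm N_q-2\mathrm O_q)\,y_n.
\]
Expand the product. By \eqref{eq:norm}, each $\mathrm N_q$ contributes a factor $a_q(E)$, which is
divisible by $4$. So every term involving some $\mathrm N_q$ lies in $2^{\nu+1}E(H_n)$. The remaining
term is congruent to $2^\nu W_n$ modulo $2^{\nu+1}E(H_n)$. Thus $P_\chi=2^\nu Q_T$ for some
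$Q_T\in W_n+2E(H_n)$.

Since $E(H_n)[2]=0$, the point $Q_T$ lies in the $\chi$-eigenspace along with $P_\chi$. Its Kummer
class agrees with $\kappa_{n,1}(\varphi)$ over $H_n$, and restriction to $H_n$ is injective.
\end{proof}

\section{The index formula and the criterion}\label{sec:index}

\begin{lemma}\label{lem:manin}
Every parametrization satisfies $v_2(c_\varphi)=b_\varphi$.
\end{lemma}
\begin{proof}
Let $\varphi_{\mathrm{opt}}$ be the optimal parametrization, and let $\theta$ generate the infinite
cyclic group $\Hom_\Q(E_{\mathrm{opt}},E)$. The parametrizations of $E$ are the maps
$\varphi=j\theta\circ\varphi_{\mathrm{opt}}$ with $j\in\Z\setminus\{0\}$, so $b_\varphi=v_2(j)$.

The degree of $\theta$ is odd. Otherwise the kernel of the dual isogeny would meet the irreducible
module $V$, hence contain it, and $\theta$ would be divisible by $2$. Now $\theta$ and its dual
multiply minimal differentials by integers whose product is $\deg\theta$, so both integers are odd.
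By (Manin), $v_2(c_\varphi)=v_2(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Section~\ref{sec:cm} and put $C=E^d$, so that
\[
L(E/K,\chi,s)=L(C,s)L(C^D,s).
\]
Let $B$ be the one of $C,C^D$ with $d_2(B)=1$.

\emph{Ranks.} The $2^\infty$-Selmer corank of a curve is at most its $2$-Selmer dimension, so (BSD2)
applies to both curves, and the curve other than $B$ has analytic rank zero. Since
$L(E/K,\chi,1)=0$, the curve $B$ has analytic and algebraic rank one. Rational points thus account
for both $2$-Selmer groups, and both Tate--Shafarevich groups have odd order. Both torsion groups
have odd order as well.

\emph{The leading term.} Multiply \eqref{eq:vol-p} and \eqref{eq:vol-inf} over all places, with $u=D$.
The factor $\eta$ disappears by the product formula. With (BSD2) and \eqref{eq:invariants} we get
\[
L'(E/K,\chi,1)\sim\Reg_B\,\Omega_C\,\Omega_{C^D}\prod_pc_p(C)c_p(C^D)
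=\Reg_B\,2^{1+2\delta_K}\frac{\mathcal A_C}{\sqrt{|D|}}\prod_wc_w(C/K).
\]
The bad primes of $C$ divide $Nn$. Those dividing $N$ split in $K$, and by \eqref{eq:invariants} they
contribute $4^{T_E}$ to the $2$-part of the last product. Each $q\in T$ is inert and $\Frob_q^2$ is
trivial on $V$, so $q$ contributes $4$ by Lemma~\ref{lem:local}(b). Also $\mathcal A_C\sim\mathcal A_E$,
by the first claim of Lemma~\ref{lem:volume} for $(E,d)$ at $p=2$. Hence
\[
L'(E/K,\chi,1)\sim\frac{2\mathcal A_E}{\sqrt{|D|}}\,4^{\nu+\intr(E,K)}\Reg_B.
\]
On the other hand, $n$ is odd, so (GZ) and Proposition~\ref{prop:genus} give
\[
L'(E/K,\chi,1)\sim\frac{2\mathcal A_E}{\sqrt{|D|}}\,4^{\nu}\,\frac{\widehat h(Q_T)}{c_\varphi^2}.
\]
Therefore $\widehat h(Q_T)\sim c_\varphi^2\,4^{\intr(E,K)}\Reg_B$. In particular $Q_T$ has infinite order.

\emph{The index.} The group $C(K)$ has rank one and no $2$-torsion, so $C(K)\otimes\Z_2\simeq\Z_2$.
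Complex conjugation acts on this module by a sign. Its two eigenspaces are $C(\Q)\otimes\Z_2$ and
$C^D(\Q)\otimes\Z_2$, so the module equals $B(\Q)\otimes\Z_2$. Thus $B(\Q)$ has odd index in $C(K)$,
and $\widehat h(Q_T)\sim m_T^2\Reg_B$. Together with Lemma~\ref{lem:manin}, this proves
\eqref{eq:index}.

\emph{The classes.} The torsion of $C(K)$ has odd order, so the Kummer class of $Q_T$ is nonzero
exactly when $m_T$ is odd. As $b_\varphi$ and $\intr(E,K)$ are nonnegative,
Proposition~\ref{prop:genus} gives \eqref{eq:criterion}.

Finally, let $\intr(E,K)=0$ and $\varphi=2^{b_\varphi}\varphi_0$. By \eqref{eq:criterion},
$W_n(\varphi_0)\notin2E(H_n)$. Since $E(H_n)[2]=0$, this point has order $2^M$ modulo $2^ME(H_n)$.
Now $W_n(\varphi)=2^{b_\varphi}W_n(\varphi_0)$, and Lemma~\ref{lem:torsion} gives the stated orders.
\end{proof}

\section{Strong nonvanishing}\label{sec:strong}
\begin{proof}[Proof of Theorem~\ref{thm:strong}]
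For $j\ge3$ and $X\in M_2(\Z_2)$ we have $(1+2^{j-1}X)^2\equiv1+2^jX\pmod{2^{j+1}}$. So surjectivity
modulo $2^j$ implies surjectivity modulo $2^{j+1}$, and \Surj{L} holds for all $L$. The hypothesis
\Excl\ does not involve $L$.

Put $b=b_\varphi$. Given $k$, take $L=b+k+2$. Theorem~\ref{thm:descent} gives a terminal support $T$
of size $R$ with $n_T\in\mathcal N_L\subset\mathcal N_{b+1+k}$. By Theorem~\ref{thm:main}, the class
$\kappa_{n_T,b+1}(\varphi)$ has order two. This is strong nonvanishing at size $R$.

It remains to compare $\varphi$ with $\varphi_0$. If $\kappa_{n,M}(\varphi)=2^b\kappa_{n,M}(\varphi_0)$
is nonzero, so is $\kappa_{n,M}(\varphi_0)$. Conversely, suppose that $n\in\mathcal N_{M+b+k}$ and
$\kappa_{n,M}(\varphi_0)\ne0$. By Lemma~\ref{lem:torsion} we have
$2^bW_n(\varphi_0)\notin2^{M+b}E(H_n)$, that is, $\kappa_{n,M+b}(\varphi)\ne0$. So strong nonvanishing
holds at the same sizes for $\varphi$ and for $\varphi_0$.
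\end{proof}

\end{document}
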